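\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Circular orderability of Dehn fillings of once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed hyperbolic $3$-manifold obtained by Dehn filling a once-punctured torus bundle has circularly orderable fundamental group once its volume exceeds a universal constant. This family contains the Weeks manifold, whose group is not circularly orderable, and manifolds of arbitrarily large volume whose groups are not left-orderable. At the slopes where the suspension flow degenerates, we obtain circle actions from representations to $\PSL$ that are constructed by a fixed point argument. It follows that the double branched cover of every sufficiently complicated closed $3$-braid has circularly orderable fundamental group.
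\end{abstract}

\maketitle

\section{introduction}

The L-space conjecture predicts that an irreducible rational homology $3$-sphere has nontrivial left-orderable fundamental group exactly when it carries a coorientable taut foliation, and exactly when it is not an L-space \cite{BGW,Ju}. Ba and Clay proposed to study the weaker property of circular orderability, and proved that it amounts to left-orderability in some finite cyclic cover \cite{BC}. A hyperbolic $3$-manifold whose group is not circularly orderable carries neither a coorientable taut foliation nor a pseudo-Anosov flow \cite{CaD}. The basic problem is to find out how common such manifolds are, and the questions about branched covers and Dehn surgery in \cite[Section 7]{BC} are all instances of it.

The natural place to look is among Dehn fillings of once-punctured torus bundles. The Weeks manifold, whose group is not circularly orderable \cite{CaD}, is such a filling. So are the manifolds without taut foliations of Roberts, Shareshian and Stein \cite{RSS}, and the manifolds without essential laminations of Fenley \cite{Fe1}. These examples have bounded volume. By lengthening the monodromy one finds L-spaces with non-left-orderable groups and arbitrarily large volume, such as the cyclic branched covers of the figure eight knot \cite{Bal,DPT}. We prove that nothing of this kind can happen for circular orderability.

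Up to conjugacy, the monodromy of a hyperbolic once-punctured torus bundle acts on homology by
\[
\pm R^{a_1}L^{a_2}\cdots R^{a_{n-1}}L^{a_n},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
where $n\geq2$ is even and every $a_i\geq1$. We say that the monodromy has $n$ \emph{syllables}.

\begin{theorem}\label{main}
There is an integer $N$ with the following property. If $X$ is a once-punctured torus bundle whose monodromy has at least $N$ syllables, then every Dehn filling of $X$ has circularly orderable fundamental group.
\end{theorem}

No slope is excluded, and $N$ depends neither on the slope nor on the exponents $a_i$. This uniformity gives the following.

\begin{corollary}\label{volume}
There is a constant $V$ such that if $M$ is a closed hyperbolic Dehn filling of a once-punctured torus bundle and $\mathrm{vol}(M)>V$, then $\pi_1(M)$ is circularly orderable. In particular $M$ has a finite cyclic cover with left-orderable fundamental group.
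\end{corollary}

Slopes at distance at least two from the degeneracy locus were already understood, because the suspension flow extends to a pseudo-Anosov flow on the filling \cite{Fr,CaD,Fe2,BGH}. The foliations of Roberts \cite{Ro} deal with further slopes. What remains is the degeneracy slope itself and, when the trace is negative, the infinitely many slopes at distance one from it. The Weeks manifold and Fenley's manifolds arise from slopes of the last kind. Our contribution concerns these remaining slopes.

\begin{theorem}\label{reps}
If the monodromy of $X$ has sufficiently many syllables, then for every slope $\gamma$ that is transverse to the fibres and has distance at most one from the degeneracy locus, there is a representation $\pi_1(X(\gamma))\to\PSL$ sending the boundary of the fibre to a hyperbolic element.
\end{theorem}

We prove this by following a connected family of representations of $\pi_1(X)$ from the reducible locus out to infinity. The idea of realizing an interval of slopes by such a family appears in \cite{BGW} for the figure eight knot, and was developed in \cite{CuD,Ga}. The families we need start at finite order characters and generally have nonzero Euler class, which is how they can detect circular orderings of groups that are not left-orderable. They are indexed by the minimal edge paths of Floyd and Hatcher \cite{FH}, together with a choice of rotation angle at each vertex. Real characters of the one-holed torus and their dynamics have been studied in depth by Goldman \cite{Go} and Cantat \cite{Can}. Our construction is elementary and does not use their results. Its main new steps are an explicit interval of slopes for each marked path (Theorem \ref{interval}), and a choice of two marked paths whose intervals overlap (Proposition \ref{twowords}).

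Ba and Clay asked which knots have circularly orderable double branched cover. For closed $3$-braids we obtain:

\begin{corollary}\label{braids}
Let $K$ be the closure of the braid $(\sigma_1\sigma_2)^{3d}\sigma_1^{a_1}\sigma_2^{-a_2}\cdots\sigma_1^{a_{n-1}}\sigma_2^{-a_n}$, where $d\in\Z$ and every $a_i\geq1$. If $n\geq N$, then $\pi_1(\Sigma_2(K))$ is circularly orderable.
\end{corollary}

Every pseudo-Anosov $3$-braid is conjugate to one of this form. When $d=0$ the link is alternating, so $\pi_1(\Sigma_2(K))$ is not left-orderable \cite{BGW}.

We do not settle the questions of \cite{BC} for arbitrary knots. Our method needs a fibre of genus one, and we have not been able to extend it to higher genus. The constant $N$ that it produces is effective, but very large.

The paper is arranged as follows. Section \ref{background} collects the results we quote. In Section \ref{words} we write the monodromy in several ways, and in Section \ref{intervals} we attach intervals of slopes to these expressions. Section \ref{long} shows how to choose the expressions when there are many syllables. Section \ref{applications} completes the proofs of the results above.

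\section{Circular orderability and Dehn filling}\label{background}

A countable group is circularly orderable if and only if it embeds in $\mathrm{Homeo}_+(\mathbb S^1)$, see \cite{Cal}. For $3$-manifold groups an action need not be faithful to be useful.

\begin{proposition}[{\cite[Theorem 1.1 and Proposition 3.2]{BC}}]\label{quotient}
Let $M$ be a closed, connected, orientable, irreducible $3$-manifold.
\begin{enumerate}
\item If there is a homomorphism $\pi_1(M)\to\mathrm{Homeo}_+(\mathbb S^1)$ with infinite image, then $\pi_1(M)$ is circularly orderable.
\item The group $\pi_1(M)$ is circularly orderable if and only if $M$ has a finite cyclic cover with left-orderable fundamental group.
\end{enumerate}
\end{proposition}

The fundamental group of the one-holed torus, based on the boundary, is free on generators $x,y$ with boundary class $\lambda=xy^{-1}x^{-1}y$. We identify the mapping class group with the group of automorphisms fixing $\lambda$. If a mapping class $\varphi$ sends $(x,y)$ to $(x',y')$, then its mapping torus $X_\varphi$ has
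\[
\pi_1(X_\varphi)=\langle x,y,t\mid txt^{-1}=x',\ tyt^{-1}=y'\rangle,
\]
with peripheral subgroup $\langle t,\lambda\rangle$. Conjugating $\varphi$ does not change the isomorphism type of the triple $(\pi_1(X_\varphi),t,\lambda)$. For coprime $p,q$ we write $X_\varphi(q/p)$ for the filling that kills $t^p\lambda^q$. Thus the fibre has slope $\infty$.

Let $c(\varphi)$ denote the fractional Dehn twist coefficient. It is homogeneous, it satisfies $|c(\varphi\psi)-c(\varphi)-c(\psi)|\leq1$, it takes the value $\pm1$ on the boundary twist, and it vanishes on Dehn twists about nonseparating curves \cite{IK}. If $\varphi$ is pseudo-Anosov, the degeneracy locus of its suspension flow is $t^k\lambda^d$ for some $k\geq1$ and $d$ with $|d/k|=|c(\varphi)|$, see \cite[Section 2.3]{BGH}. Its distance from the slope $q/p$ is $|pd-qk|$.

\begin{theorem}[\cite{Fr,CaD,Fe2}, see {\cite[Section 1]{BGH}}]\label{flows}
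If $\varphi$ is pseudo-Anosov and $|pd-qk|\geq2$, then there is a homomorphism $\pi_1(X_\varphi(q/p))\to\mathrm{Homeo}_+(\mathbb S^1)$ with non-cyclic, and hence infinite, image.
\end{theorem}

Last, we need two facts about hyperbolic geometry.

\begin{theorem}\label{geometry}
There are constants $k_1,k_2>0$ such that, whenever $\varphi$ has $n$ syllables:
\begin{enumerate}
\item \cite{FKP} Every slope other than $\infty$ has length at least $k_1n$ on the maximal cusp of $X_\varphi$.
\item \cite[Appendix B]{Gu} The volume of $X_\varphi$ is at most $k_2n$.
\end{enumerate}
\end{theorem}

By the $2\pi$-theorem \cite{BH}, part (1) implies that if $n>2\pi/k_1$ then every filling $X_\varphi(q/p)$ with $p\neq0$ is negatively curved, and so irreducible.

\section{Words for the monodromy}\label{words}

For a pair $(x,y)$ of elements of any group, set $\lambda=\lambda(x,y)=xy^{-1}x^{-1}y$. For $m\in\Z$ define operations on pairs by
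\[
U_m(x,y)=(y,\,y^{m-1}x^{-1}y),\qquad T(x,y)=(x,\,xy),\qquad H(x,y)=(x^{-1}\lambda,\,y^{-1}\lambda).
\]

\begin{lemma}\label{moves}
These operations preserve $\lambda$. We have $U_m=T^mU_0$ and $H=U_0^2$, the operation $H^2$ is conjugation by $\lambda^{-1}$, and $H$ commutes with every $U_m$. Moreover
\begin{equation}\label{blowup}
U_{v+1}U_1U_{u+1}=U_vU_u,\qquad U_{v-1}U_{-1}U_{u-1}=HU_vU_u .
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow by substitution; in particular $x^{-1}\lambda y^{-1}=y^{-1}x^{-1}$ shows that $H$ commutes with $T$. For \eqref{blowup}, write $U_u(x,y)=(y,w)$. Then
\begin{align*}
U_{u+1}(x,y)&=(y,yw),& U_1(y,yw)&=(yw,w),\\
U_{u-1}(x,y)&=(y,y^{-1}w),& U_{-1}(y,y^{-1}w)&=H(yw^{-1},w),
\end{align*}
and $U_{v+1}(yw,w)=U_{v-1}(yw^{-1},w)=U_v(y,w)$.
\end{proof}

Applied to the generators of the free group, a composition of these operations defines a mapping class. Here $T$ is a Dehn twist about a nonseparating curve, and $H^2$ is the boundary twist or its inverse. On homology $H$ acts by $-1$, and $U_{-b}U_a$ acts by a matrix which is conjugate to $-L^bR^a$ by $\mathrm{diag}(1,-1)$. So every hyperbolic once-punctured torus bundle with $n$ syllables is homeomorphic to $X_\varphi$, where
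\begin{equation}\label{standard}
\varphi=H^{j_0}\,U_{-a_n}U_{a_{n-1}}\cdots U_{-a_2}U_{a_1},\qquad j_0\in\{0,1\}.
\end{equation}
We fix such a $\varphi$ from now on, and read the indices of the $a_i$ modulo $n$.

\begin{lemma}\label{fdtc}
We have $|c(\varphi)|\leq3n$.
\end{lemma}

\begin{proof}
Write $\varphi$ as a product of $2n+1$ factors using $U_m=T^mU_0$. Since $c(T^m)=0$, $|c(U_0)|=1/4$ and $|c(H)|=1/2$, we get $|c(\varphi)|\leq 2n+n/4+1/2$.
\end{proof}

A \emph{word} for $\varphi$ is a list of integers $(m_1,\dots,m_\ell;j)$ such that $H^jU_{m_\ell}\cdots U_{m_1}$ is conjugate to $\varphi$. We call the $m_i$ its \emph{entries} and regard them as cyclically ordered. The word is \emph{reduced} if $|m_i|\geq2$ for all $i$, and its \emph{slope} is
\[
\tau=\frac{\ell}{4}+\frac j2 .
\]
Let $\tau_0=n/4+j_0/2$ be the slope of the word \eqref{standard}.

Call a subset $I\subset\Z/n\Z$ \emph{independent} if it contains no two consecutive indices. Call it \emph{admissible} if, in addition, every $i\notin I$ with $a_i=1$ has a neighbour in $I$. Let $b_i$ be the number of neighbours of $i$ that lie in $I$.

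\begin{lemma}\label{admissible}
Suppose $n\geq4$ and $I$ is admissible. In the word \eqref{standard}, replace the $i$-th entry
\begin{enumerate}
\item by the single entry $(-1)^{i+1}(a_i+b_i)$, if $i\notin I$;
\item by $a_i-1$ consecutive entries equal to $(-1)^i\,2$, if $i\in I$.
\end{enumerate}
For a suitable $j$ the result is a reduced word for $\varphi$, with slope
\[
\tau(I)=\tau_0+\frac14\sum_{i\in I}(-1)^ia_i .
\]
\end{lemma}

\begin{proof}
Let $(u,-a,v)$ be three consecutive entries, with $a\geq1$. Apply the first identity in \eqref{blowup} $a-1$ times to insert an entry $1$ directly after the middle entry, which turns the middle entry into $-1$. Then delete that entry using the second identity. The result is $(u+1,2,\dots,2,v+1)$ with $a-1$ entries equal to $2$, and $j$ has increased by one. The slope increases by $(a-2)/4+1/2=a/4$.

Exchanging the roles of the two identities turns $(u,a,v)$ into $(u-1,-2,\dots,-2,v-1)$ and decreases $j$ by $a-1$. The slope changes by $(a-2)/4-(a-1)/2=-a/4$. Now do this for each $i\in I$. Admissibility says that $a_i+b_i\geq2$ for $i\notin I$.
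\end{proof}

Reduced words correspond to the minimal edge paths of \cite{FH}, though we will not need this. A \emph{string} in a word is a maximal sequence of consecutive entries that are all equal to $2$, or all equal to $-2$. In the word of Lemma \ref{admissible}, a string of length greater than one consists of the $a_i-1$ entries coming from a single $i\in I$, possibly together with the entries coming from $i\pm1$. It therefore has length at most $a_i+1$. The whole word has length $\ell\leq n+\sum_{i\in I}a_i$.

\section{Intervals of representations}\label{intervals}

Fix a reduced word $(m_1,\dots,m_\ell;j)$ for $\varphi$ with slope $\tau$, and put $m_{i+\ell}=m_i$. Let $\mathcal C$ be the $\ell$-dimensional cube of real sequences $(z_i)_{i\in\Z}$ with
\[
|z_i|\leq\pi/2,\qquad z_{i+\ell}=(-1)^jz_i .
\]
A \emph{marking} is a sequence $(\kappa_i)_{i\in\Z}$ with
\[
\kappa_i\in\frac{m_i}2+\Z,\qquad |\kappa_i|\leq\frac{|m_i|}2-1,\qquad \kappa_{i+\ell}=(-1)^j\kappa_i .
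\]
Given a marking, we call $z\in\mathcal C$ a \emph{solution} if
\begin{equation}\label{linear}
m_iz_i=\pi\kappa_i+z_{i-1}+z_{i+1}\quad\text{for all }i.
\end{equation}
We call it a \emph{weak solution} if $m_iz_i=\pi\kappa_i+f_i^-+f_i^+$ for all $i$, for some numbers $f_i^\pm$ lying in the closed interval between $0$ and $z_{i\pm1}$. The weak solutions form a compact set. Throughout we write
\[
w_i=\pi/2-|z_i| ,
\]
we let $\epsilon_i$ be the sign of $m_i$, and we choose $\sigma_i=\pm1$ with $\sigma_iz_i\geq0$.

\begin{lemma}\label{inequality}
Every weak solution satisfies
\[
|m_i|\,w_i\ \geq\ \pi\Big(\frac{|m_i|}{2}-1-\epsilon_i\sigma_i\kappa_i\Big)+w_{i-1}+w_{i+1},
\]
and the term $w_{i\pm1}$ can be replaced by $\pi/2$ if $\sigma_{i\pm1}\neq\epsilon_i\sigma_i$. In particular
\begin{equation}\label{propagate}
|m_i|\,w_i\geq w_{i-1}+w_{i+1}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation by $\epsilon_i\sigma_i$. We always have $\epsilon_i\sigma_if_i^\pm\leq|z_{i\pm1}|$, and $\epsilon_i\sigma_if_i^\pm\leq0$ when $\sigma_{i\pm1}\neq\epsilon_i\sigma_i$.
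\end{proof}

Call the marking \emph{proper} if every weak solution has $w_i>0$ for some $i$. By \eqref{propagate} the same then holds for all $i$, so the weak solutions form a compact subset of the interior of $\mathcal C$. For $z$ in the interior of $\mathcal C$ we set
\[
Q(z)=\sum_{i=1}^{\ell}\tan z_i\tan z_{i+1}.
\]

\begin{theorem}\label{interval}
Suppose that a reduced word for $\varphi$ has slope $\tau$ and is given a proper marking. Let $\nu=\pm1$ and $Q_0>0$, and suppose that $\nu Q(z)\geq Q_0$ for every solution $z$. Then for every rational number $q/p$ strictly between $\tau$ and $\tau+\nu Q_0/4$, there is a representation $\pi_1(X_\varphi(q/p))\to\PSL$ sending $\lambda$ to a hyperbolic element.
\end{theorem}

We prepare for the proof with two calculations in $\mathrm{SL}(2,\R)$. Fix $\eta>0$ and set
\[
Y=4\arsinh\eta,\qquad \alpha=e^{Y/4},\qquad D(s)=\mathrm{diag}(e^{s/2},e^{-s/2}),
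\]
so that $\alpha-\alpha^{-1}=2\eta$ and $\alpha+\alpha^{-1}=2\sqrt{1+\eta^2}$. For $|z|<\pi/2$ and $s\in\R$ define
\[
E(z,s)=\begin{pmatrix}\alpha u&-re^{s}\\ re^{-s}&\alpha^{-1}u\end{pmatrix},
\qquad\text{where } u=\frac{\sin z}{\sqrt{1+\eta^2}},\quad r=\sqrt{1-u^2}.
\]
This matrix has trace $2\sin z$, so it is elliptic. Direct multiplication gives
\begin{equation}\label{conj}
D(s')E(z,s)D(s')^{-1}=E(z,s+s'),\qquad E(z,s)^{-1}D(Y)=-E(-z,s-Y/2).
\end{equation}
We will also use the functions
\[
g(z)=\frac ur=\frac{\sin z}{\sqrt{\cos^2z+\eta^2}},\qquad
f(z,z')=\arcsin\frac{\cos z\,\sin z'}{\sqrt{\cos^2z+\eta^2}} .
\]

\begin{lemma}\label{pair}
Let $E=E(z,s)$ and $E'=E(z',s')$, and suppose that
\begin{equation}\label{step}
s'=s-Y/4-\arsinh\big(\eta\,g(z)g(z')\big).
\end{equation}
Then $\lambda(E,E')=D(Y)$ and
\[
\tr(EE')=2\sin z\sin z'-2\sqrt{\eta^2+\cos^2z\cos^2z'} .
\]
\end{lemma}

\begin{proof}
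Put $d=s'-s$. The equation $\lambda(E,E')=D(Y)$ is equivalent to $E^{-1}E'=E'E^{-1}D(Y)$. The off-diagonal entries of the two sides always agree. Each of the two diagonal entries gives the condition
\[
uu'+rr'e^{-d}=\alpha^2(uu'+rr'e^{d}),
\]
that is, $rr'\sinh(d+Y/4)=-\eta uu'$. This is \eqref{step}. It implies that
\[
rr'\cosh d=\sqrt{1+\eta^2}\,\sqrt{r^2r'^2+\eta^2u^2u'^2}+\eta^2uu'
=\sqrt{\eta^2+\cos^2z\cos^2z'}+\eta^2uu'.
\]
Now substitute into $\tr(EE')=(2+4\eta^2)uu'-2rr'\cosh d$.
\end{proof}

\begin{lemma}\label{triple}
Let $E_\pm=E(z_\pm,s_\pm)$ and $E=E(z,s)$, and suppose that both pairs $(E_-,E)$ and $(E,E_+)$ satisfy \eqref{step}. If
\[
mz-f(z,z_-)-f(z,z_+)\in\pi\Big(\frac m2+\Z\Big),
\]
then $E^{m-1}E_-^{-1}E=\pm E_+$.
\end{lemma}

\begin{proof}
Let $J=(E-\sin z\cdot\mathrm{Id})/\cos z$, so that $J^2=-\mathrm{Id}$. The centralizer of $E$ consists of the matrices $K(\beta)=\cos\beta\cdot\mathrm{Id}+\sin\beta\cdot J$, and $E=K(\theta)$ for $\theta=\pi/2-z$. Set $A=\sqrt{1+\eta^2/\cos^2z}$ and $f_\pm=f(z,z_\pm)$. Then $\tr E_\pm=2A\sin f_\pm$, and Lemma \ref{pair} gives $\tr(JE_\pm)=-2A\cos f_\pm$. Hence
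\[
\tr\big(K(\beta)E_\pm\big)=2A\sin(f_\pm-\beta)\quad\text{for all }\beta .
\]

Let $W=E^{m-1}E_-^{-1}E$. By Lemmas \ref{moves} and \ref{pair} we have $\lambda(E,W)=D(Y)=\lambda(E,E_+)$. So $WE_+^{-1}$ commutes with $E$, say $W=K(\gamma)E_+$. For all $\beta$,
\[
2A\sin(f_+-\gamma-\beta)=\tr\big(K(\beta)W\big)=\tr\big(K(\beta+m\theta)E_-^{-1}\big)=2A\sin(f_-+m\theta+\beta),
\]
where the last step uses that a matrix and its inverse have the same trace. Therefore $\gamma\equiv f_++f_-+m\theta$ modulo $\pi$. By hypothesis this is a multiple of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
For $\eta>0$ define $\Phi_\eta:\mathcal C\to\mathcal C$ by
\[
\Phi_\eta(z)_i=\frac{\pi\kappa_i+f(z_i,z_{i-1})+f(z_i,z_{i+1})}{m_i}.
\]
It takes values in $\mathcal C$ because $|\kappa_i|\leq|m_i|/2-1$, and because $f$ is even in its first variable and odd in its second. It is jointly continuous in $\eta$ and $z$. Since $f(z,z')$ lies between $0$ and $z'$, every fixed point of $\Phi_\eta$ is a weak solution.

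Let $z$ be a fixed point. Choose $s_0$ arbitrarily, define the $s_i$ by requiring \eqref{step} for consecutive indices, and put $E_i=E(z_i,s_i)$. By Lemma \ref{triple}, $U_{m_i}(E_{i-1},E_i)=(E_i,E_{i+1})$ in $\PSL$. By \eqref{conj}, in $\PSL$ the operation $H$ replaces each $E(z,s)$ by $E(-z,s-Y/2)$. We have $z_{i+\ell}=(-1)^jz_i$, and $s_{\ell+1}-s_\ell=s_1-s_0$ because $g$ is odd. It follows that $H^jU_{m_\ell}\cdots U_{m_1}(E_0,E_1)$ is the conjugate of $(E_0,E_1)$ by $D(s_\ell-s_0-jY/2)=D(-Y\Theta)$, where
\[
\Theta=\Theta(\eta,z)=\tau+\frac1Y\sum_{i=1}^{\ell}\arsinh\big(\eta\,g(z_i)g(z_{i+1})\big).
\]
So we obtain a representation $\pi_1(X_\varphi)\to\PSL$ with $\lambda\mapsto D(Y)$ and $t\mapsto D(-Y\Theta)$. It kills $t^p\lambda^q$ when $\Theta=q/p$.

Since $|g|\leq1/\eta$, the function $\Theta$ tends to $\tau$ uniformly as $\eta\to\infty$. Next consider fixed points of $\Phi_\eta$ with $\eta\to0$. They stay in a compact subset of the interior of $\mathcal C$, on which $f(z,z')\to z'$ and $g\to\tan$ uniformly. Along any convergent subsequence the limit $z$ is therefore a solution, and $\Theta\to\tau+Q(z)/4$. Consequently there are $0<\eta_0<\eta_1$ such that $\nu(\Theta-q/p)$ is positive at all fixed points of $\Phi_{\eta_0}$, and negative at all fixed points of $\Phi_{\eta_1}$.

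Browder's theorem \cite{Br} says that, for a continuous family of self-maps of a cube indexed by a closed interval, the set of pairs (parameter, fixed point) has a connected component lying over both ends of the interval. Apply it over $[\eta_0,\eta_1]$. On this component the continuous function $\Theta$ must take the value $q/p$.
\end{proof}

\begin{remark}
The word $(3;1)$ describes the sister of the figure eight knot exterior. With $\kappa_1=1/2$ the solution is $z_1=\pi/10$, and Theorem \ref{interval} yields the slopes between $(5+\sqrt5)/10$ and $3/4$. Some hypothesis on the monodromy is needed to reach all slopes, since the Weeks manifold is a filling of this bundle.
\end{remark}

\section{Monodromies with many syllables}\label{long}

We now look for markings for which $Q$ is large, with a prescribed sign. Large terms will be created at selected places in the word. Elsewhere we use markings that keep all terms bounded.

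Let $\mathcal J$ be an interval of indices. Divide it into \emph{pieces}: the single entries with $|m_i|\geq3$, and the intersections of strings with $\mathcal J$. Say that a marking is \emph{balanced on $\mathcal J$} if $|\kappa_i|\leq1/2$ on $\mathcal J$ and the following holds. Whenever $i<i'$ lie in $\mathcal J$, we have $m_i=m_{i'}=3\epsilon$ for some $\epsilon=\pm1$, and all entries between them equal $2\epsilon$, then
\[
\kappa_{i'}=-\epsilon^{\,i'-i}\kappa_i .
\]
Such values of $\kappa$ can always be chosen, working from left to right.

\begin{lemma}\label{balanced}
Suppose that the marking is balanced on $\mathcal J$, and that $\mathcal J$ has at least four pieces, each of length at most $\rho$. Then every weak solution satisfies $w_i\geq(\rho+2)^{-5}$ on $\mathcal J$. In particular the marking is proper.
\end{lemma}

\begin{proof}
We first show, using Lemma \ref{inequality}, that any four consecutive pieces contain an index with $w_i\geq\pi/8$. This holds at every index with $|m_i|\geq4$, so assume that all entries in these pieces have absolute value at most $3$. If they contain adjacent indices $i,i'$ with $\sigma_{i'}\neq\epsilon_i\sigma_i$, then $w_i\geq\pi/6$.

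Suppose there are no such indices. Then all the entries have the same sign $\epsilon$, and $\sigma_{i+1}=\epsilon\sigma_i$ throughout. No two strings are adjacent, so there are entries $m_i=m_{i'}=3\epsilon$ separated by at most one string. As the marking is balanced, $\epsilon\sigma_{i'}\kappa_{i'}=-\epsilon\sigma_i\kappa_i$. One of these two numbers equals $-1/2$, and at that index $w\geq\pi/3$.

By \eqref{propagate}, the nonnegative function $w$ is concave on a string together with its two neighbours. So if $w\geq\delta$ at an index in or next to a piece of a string, then $w\geq\delta/(\rho+1)$ on that piece. If $w\geq\delta$ next to an entry $\pm3$, then $w\geq\delta/3$ at that entry. Passing through at most four pieces gives $w_i\geq(\pi/8)(\rho+2)^{-4}\geq(\rho+2)^{-5}$.
\end{proof}

\begin{proposition}\label{twowords}
If $n$ is sufficiently large, then there are admissible sets $I^+,I^-$ with $\tau(I^+)<\tau(I^-)$, and proper markings of the corresponding words, such that for $\nu=\pm$ every solution for $I^\nu$ satisfies
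\[
\nu\,Q(z)\ \geq\ 21n+\sum_{i\in I^\nu}a_i .
\]
\end{proposition}

\begin{proof}
Let $h$ be a large absolute constant, let $B=h^2$, and suppose that $n\geq4h^2$. Below, $c$ and $C$ denote positive absolute constants that do not depend on $h$.

Divide $\Z/n\Z$ into intervals of length between $h$ and $2h$. The \emph{core} of an interval is what remains after deleting its first and last $50$ indices. Either at least half of the cores contain an index with $a_i>B$, or at least half of them do not. In either case, let $k$ be the number of cores of that kind. Then $k\geq n/(4h)\geq h$.

In both cases we will prescribe an independent set $P^\nu$, and complete it to $I^\nu$ as follows. Fix once and for all a maximal independent subset $I_0$ of $\{i\mid a_i=1\}$. Add to $P^\nu$ all elements of $I_0$ that are not adjacent to it. Then add further indices with $a_i=1$ for as long as the set stays independent. The result $I^\nu$ is admissible. It agrees with $I_0$ at distance at least three from $P^\nu$, and every $i\in I^\nu\setminus P^\nu$ has $a_i=1$.

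\medskip
\noindent\textbf{Case 1.} \emph{There are $k$ cores containing an index with $a_i>B$.}

Choose one such index in each of these cores. Let $S_0$ consist of the $\lfloor k/h\rfloor$ chosen indices with the smallest exponents, and let $S_1$ consist of the others. Let $A_0$ and $A$ be the sums of the exponents over $S_0$ and over $S_0\cup S_1$. Then
\begin{equation}\label{sizes}
kh/2\leq A_0\leq A/h,\qquad n\leq4A/h .
\end{equation}

Put $i\in S_0$ into $P^\nu$ when $(-1)^i=-\nu$. For $i\in S_1$, proceed as follows on each of the two sides of $i$.
\begin{itemize}
\item If $\nu=(-1)^{i+1}$, put $i\pm1$ into $P^\nu$ when $a_{i\pm1}<16$.
\item If $\nu=(-1)^i$ and $a_{i\pm1}=1$, put $i\pm2$ into $P^\nu$ when $a_{i\pm2}<16$, and put $i\pm1$ into $P^\nu$ otherwise.
\end{itemize}
By Lemma \ref{admissible}, these rules have the following effect. In the word for $I^\nu$, each neighbour of the entry coming from $i\in S_1$ either has sign $\nu$ or has absolute value at least $16$.

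The sets $I^+$ and $I^-$ differ only within distance four of the chosen indices, and all their elements outside $S_0$ have exponent at most $15$. Hence
\[
4\big(\tau(I^-)-\tau(I^+)\big)\geq A_0-135k>0 .
\]

Fix $\nu$. Remove from the word the strings coming from $S_0\cap I^\nu$, and the entries coming from $S_1$ together with their two neighbours. Each remaining interval has at least four pieces, all of length at most $16$. Give these intervals balanced markings. By Lemma \ref{balanced}, the marking will be proper and every solution will have $w\geq c_0:=18^{-5}$ on them. By concavity, $w\geq c_0$ on the removed strings as well.

It remains to mark the triples. Let $m_e$ be the entry coming from $i\in S_1$, and set $\kappa_e=\epsilon_e(|m_e|/2-1)$. By \eqref{linear},
\[
z_e\geq\frac\pi2-\frac{2\pi}{|m_e|},\qquad\text{so}\qquad \tan z_e\geq\frac{a_i}{4\pi}.
\]
Let $e'$ be a neighbour of $e$, and let $e''$ be the other neighbour of $e'$. If $|m_{e'}|\geq16$, choose $\kappa_{e'}$ within $1/2$ of $\nu m_{e'}/4$. Then \eqref{linear} gives $|z_{e'}-\nu\pi/4|\leq3\pi/32$. If $|m_{e'}|<16$, then $m_{e'}$ has sign $\nu$, and we choose $\kappa_{e'}\in\{0,1/2\}$. For large $h$ we get
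\[
|m_{e'}|\,\nu z_{e'}\geq z_e-|z_{e''}|\geq c_0-2\pi/B\geq c_0/2,
\]
while $w_{e'}\geq c_0/16$ by \eqref{propagate}. In both situations $\nu z_{e'}\geq c$ and $w_{e'}\geq c$.

Thus the two terms of $\nu Q$ that involve $z_e$ are at least $ca_i$, and every term that involves no such index $e$ has absolute value at most $C$. Both $\ell$ and $\sum_{i\in I^\nu}a_i$ are at most $16n+A_0$. By \eqref{sizes},
\[
\nu Q(z)-21n-\sum_{i\in I^\nu}a_i\ \geq\ c(A-A_0)-C(n+A_0)\ \geq\ A\Big(c-\frac{c+5C}{h}\Big),
\]
which is positive when $h$ is large.

\medskip
\noindent\textbf{Case 2.} \emph{There are $k$ cores in which every $a_i\leq B$.}

The \emph{weight} of a core is the sum of its exponents, which is at least $h-100$. Among these $k$ cores, call the $\lfloor k/4\rfloor$ of smallest weight \emph{light} and the others \emph{heavy}. Let $P^\nu$ consist of the indices with $(-1)^i=\nu$ in light cores and the indices with $(-1)^i=-\nu$ in heavy cores.

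Outside these cores, $I^+$ and $I^-$ differ in at most $4k$ indices, all with exponent $1$. So $4(\tau(I^-)-\tau(I^+))$ is at least the total heavy weight, minus the total light weight, minus $4k$. The light cores carry at most a quarter of the total weight, and hence
\[
4\big(\tau(I^-)-\tau(I^+)\big)\geq k(h-100)/2-4k>0 .
\]

Fix $\nu$. For each light core, consider the indices outside $I^\nu$ whose two neighbours lie in the core. Let $G$ be the interval of entries running from the first of these to the last. The entries in $G$ have sign $\nu$ and absolute value at most $B+2$, and at least $h/3$ of them have absolute value at least $3$. Give the intervals complementary to the sets $G$ balanced markings. Their pieces have length at most $B+1$. By Lemma \ref{balanced}, the marking will be proper and every solution will have
\[
w\geq\delta:=(B+3)^{-5}
\]
on them.

Suppose first that $\nu=+$, and set $\kappa_i=m_i/2-1$ on $G$. Let $\overline G$ be $G$ together with its two neighbours, and let $y_i=\pi/2-z_i\in(0,\pi)$. Then $\tan z_i=\cot y_i$, and \eqref{linear} becomes
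\[
m_iy_i=y_{i-1}+y_{i+1}\qquad(i\in G).
\]
So $y$ is convex on $\overline G$. Let $e$ be an index where it is smallest. Moving away from $e$, the value of $y$ at least doubles after each entry $m_i\geq3$. On one side of $e$ there are at least $h/7$ such entries, so $y_e\leq2^{-h/7}\pi$. For large $h$ this is less than $\delta$, so $e\in G$ and $y_{e+1}\leq(B+2)y_e$. It follows that $\cot y_e\cot y_{e+1}\geq2^{h/7}$ for large $h$.

Now suppose that a term $\cot y_i\cot y_{i+1}$ with $i,i+1\in\overline G$ is negative. The larger of $y_i,y_{i+1}$ exceeds $\pi/2$, and by convexity it is at most $\pi-\delta$. The smaller is at least $\delta$ if its index is outside $G$, and at least $\pi/(2B+4)\geq\delta$ if its index is in $G$. So this term is at least $-\delta^{-2}$. The same bound holds for the terms involving no index of any set $G$.

When $\nu=-$, the substitution $(m_i,z_i,\kappa_i)\mapsto(-m_i,(-1)^iz_i,(-1)^{i+1}\kappa_i)$ preserves \eqref{linear} and changes the sign of every term of $Q$. Setting $\kappa_i=(-1)^{i+1}(|m_i|/2-1)$ on $G$, we therefore obtain the same estimates for the terms of $-Q$.

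There are at least $n/(20h)$ light cores, and $\ell\leq(B+1)n$. So for either sign
\[
\nu Q(z)\geq n\Big(\frac{2^{h/7}}{20h}-(B+3)^{11}\Big).
\]
For large $h$ this exceeds $(21+B)n\geq21n+\sum_{i\in I^\nu}a_i$.
\end{proof}

\section{Dehn surgery and double branched covers}\label{applications}

\begin{proposition}\label{window}
If $n$ is sufficiently large and $|q/p|\leq3n+1$, then there is a representation $\pi_1(X_\varphi(q/p))\to\PSL$ sending $\lambda$ to a hyperbolic element.
\end{proposition}

\begin{proof}
Take $I^\pm$ from Proposition \ref{twowords}. By Lemma \ref{admissible}, $|\tau(I^\nu)-\tau_0|\leq\frac14\sum_{i\in I^\nu}a_i$. So Theorem \ref{interval} provides a representation for every rational slope in
\[
\big(\tau(I^+),\ \tau_0+5n\big]\qquad\text{or}\qquad\big[\tau_0-5n,\ \tau(I^-)\big).
\]
Since $\tau(I^+)<\tau(I^-)$, these two intervals cover $[\tau_0-5n,\tau_0+5n]$. As $0\leq\tau_0\leq n$, this interval contains $q/p$.
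\end{proof}

\begin{proof}[Proof of Theorem \ref{reps}]
Suppose that $p\neq0$ and that $q/p$ has distance at most one from the degeneracy locus $t^k\lambda^d$. Then $|q/p-d/k|\leq1$, so $|q/p|\leq3n+1$ by Lemma \ref{fdtc}. Proposition \ref{window} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N>2\pi/k_1$ large enough for Theorem \ref{reps}, and let $M=X_\varphi(q/p)$ with $n\geq N$. If $p=0$, then $M$ is a torus bundle, so it is irreducible and its fundamental group surjects onto $\Z$. If $p\neq0$, then $M$ is irreducible by Theorem \ref{geometry}(1). According as the distance from $q/p$ to the degeneracy locus is at least two or at most one, Theorem \ref{flows} or Theorem \ref{reps} gives an action of $\pi_1(M)$ on the circle with infinite image. In every case $\pi_1(M)$ is circularly orderable by Proposition \ref{quotient}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
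A non-hyperbolic once-punctured torus bundle is a graph manifold, and has no hyperbolic fillings. So $M$ is a filling of some $X_\varphi$ as in \eqref{standard}. Volume decreases under Dehn filling, so $\mathrm{vol}(M)\leq k_2n$ by Theorem \ref{geometry}(2). Take $V=k_2N$, and apply Theorem \ref{main} and Proposition \ref{quotient}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{braids}]
The preimage of the braid axis in $\Sigma_2(K)$ is a genus one fibred knot, and its monodromy acts on homology by a conjugate of $(-1)^dR^{a_1}L^{a_2}\cdots R^{a_{n-1}}L^{a_n}$, see \cite{Bal}. Now apply Theorem \ref{main}.
\end{proof}

There are only finitely many closed hyperbolic $3$-manifolds with volume at most $V$ and injectivity radius at least a given $\varepsilon>0$. So for each $\varepsilon$, only finitely many hyperbolic fillings of once-punctured torus bundles have injectivity radius at least $\varepsilon$ and fail to have circularly orderable group. The corresponding statement for left-orderability is far from true, and this suggests the following.

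\begin{question}
Is there a constant $V$ such that every closed orientable hyperbolic $3$-manifold of volume greater than $V$ has circularly orderable fundamental group?
\end{question}

A positive answer would imply that all but finitely many cyclic branched covers of each hyperbolic knot have circularly orderable groups. It would also imply that hyperbolic integer homology spheres of large volume have left-orderable groups. The obstacle to extending our argument is visible in Section \ref{intervals}. A pair of elliptic elements is determined, up to conjugacy, by two angles and the trace of its commutator, and this is what confines the fixed point problem to a compact cube. We know of no substitute for this fact when the fibre has higher genus.

\end{document}
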